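\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\V}{\mathcal V}
\newcommand{\Z}{\mathcal Z}
\newcommand{\LL}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathbb F}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dn}{{\downarrow}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator*{\colim}{colim}

\title{Exponentiability via Finite Profunctors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Exponentiable functors between small categories are described by the Giraud--Conduch\'e condition, and exponentiable spaces, locales, and toposes by a continuity condition. We show that the second kind of exponentiability is generated by the first. A countably presented locale, Grothendieck topos, or $\infty$-topos is exponentiable if and only if it is a retract of the fiber at infinity of a Giraud--Conduch\'e functor built from a sequence of finite posets and finite profunctors. In particular, it is exponentiable if and only if it is a retract of a locally finitely presentable one. For locales, we also treat morphisms, over any base and without countability. There is a single exponentiable map $u$ of countable posets, with finite discrete fibers, such that a morphism of locales or of sober spaces is exponentiable if and only if it becomes a retract of a pullback of $u$ after change of base along an open surjection of locales. An example shows that, for locales, neither the countability in the first theorem nor the change of base in the second can be omitted.
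\end{abstract}

\section{Introduction}

A morphism $Y\to B$ of a category with finite limits is \emph{exponentiable} when pullback along it has a right adjoint, and an object $Y$ is exponentiable when $Y\to1$ is.

There are two classical kinds of criteria for this property. The first is combinatorial. Giraud \cite{Giraud} and Conduch\'e \cite{Conduche} showed that a functor between small categories is exponentiable exactly when it lifts factorizations in an essentially unique way. Street \cite{Street} restated this by saying that the profunctors between its fibers form a pseudo-functor, and Ayala and Francis \cite{AF} treated $\infty$-categories. The second kind concerns approximation. A space or a locale is exponentiable exactly when its lattice of opens is continuous, by Day and Kelly \cite{DK} and Hyland \cite{Hyland}. A Grothendieck topos is exponentiable exactly when it is a continuous category, by Johnstone and Joyal \cite{JJ}, and the same holds for $\infty$-toposes, by Anel and Lejay \cite{AL} and Lurie \cite{SAG}.

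Niefield \cite{double} used double categories to bring the two kinds under one theorem. Over a finite poset, she proved that a space or locale is exponentiable when its fibers and glueing maps satisfy a continuity condition and the glueing maps satisfy a pseudo-functor condition. Continuity remains a separate hypothesis in that theorem, and over a point it is the only one. This leaves the question of whether continuity can itself be accounted for by the combinatorial condition.

The natural operation to allow is passage to retracts. Continuous lattices are retracts of algebraic ones \cite{Scott}, and there is a similar result for continuous categories \cite{JJ}. These retractions are not geometric, however, since the section need not preserve finite limits. For a frame, the usual section $x\mapsto\{x'\mid x'\ll x\}$ preserves finite meets only in the stably compact case, where it exhibits the locale as a retract of a coherent one \cite[VII.4]{SS}. Retractions of this special sort supply standard examples of exponentiable toposes \cite{JJ}, \cite[\S4.6]{AL}.

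In this paper, we prove that geometric retractions exist for all countably presented exponentiable locales, toposes, and $\infty$-toposes. A sequence of finite posets and finite profunctors glues to a Giraud--Conduch\'e functor $\Gamma\to\omega^{\op}$, and the induced morphism of presheaf toposes has a fiber over the point at infinity. Theorem~\ref{main} says that a countably presented topos is exponentiable precisely when it is a retract of such a fiber. One proof covers all three settings, with no stability, coherence, or hypercompleteness assumption. For spaces, it says that every second countable locally compact sober space is a retract of the space of a Bratteli diagram.

For locales we obtain a relative theorem with no restriction on size or on the base. By Theorem~\ref{relative}, all exponentiable morphisms are generated, under pullback, retracts, and descent along open surjections, by one pseudo-functor from a countable tree to finite sets and relations. The closest earlier result is due to Townsend \cite{Townsend}, who showed that local compactness descends and constructed a universal locally compact locale from a generic information system. That family carries an approximation relation as part of its data, whereas ours is a map of posets with finite fibers. Retracts alone do not suffice, since Theorem~\ref{example} gives a locally compact sober space whose frame is not a retract of any algebraic frame.

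Some of our devices are borrowed. Meeting countably many requirements one at a time is the method of the completeness theorems of Deligne and Makkai--Reyes (see \cite{DR}), and replacing a sequence of choices by an open surjection goes back to Joyal and Tierney \cite{JT}. The use of uncountable combinatorics to defeat a uniform choice is in the spirit of Wehrung \cite{Wehrung} and Kalton \cite{Kalton}.

The plan is as follows. Section~2 introduces towers of finite profunctors and their fibers at infinity. The retraction theorem for toposes is proved in Section~3, and morphisms of locales and spaces are treated in Section~4. Section~5 contains the counterexample.

\section{Towers of Finite Profunctors}

In this section and the next, $n$ is one of $0,1,\infty$, and $\V$ is respectively the poset $\{0<1\}$, the category of sets, or the $\infty$-category of homotopy types. The word \emph{category} means poset, category, or $\infty$-category accordingly, and $\widehat C=\Fun(C^{\op},\V)$. An \emph{$n$-topos} is an accessible left exact localization of some $\widehat C$, so that $0$-toposes are locales. We call $\E$ a \emph{retract} of $\Z$ if there are geometric morphisms $s\colon\E\to\Z$ and $r\colon\Z\to\E$ with $rs\cong\id$. When $n=\infty$, commutative diagrams come with specified homotopies. The infinite diagrams that we assemble by hand are all sequences, and so they need no further coherence.

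A functor $I$ from $C$ to a cocomplete category has a cocontinuous extension $I_!$ to $\widehat C$. For $Q\colon C\to D$, we regard $D$ as contained in $\widehat D$, so that $Q_!$ is left adjoint to the restriction $Q^*\colon\widehat D\to\widehat C$.

We say \emph{compact} for finitely presentable, and \emph{compactly generated} for locally finitely presentable. Our reference for these notions is \cite[\S\S5.3--5.5]{HTT}. If $\A$ is compactly generated, then so is $\Fun(C,\A)$. When $C$ is a finite poset, its compact objects are the functors with compact values, and likewise for $\omega_1$-compact objects. An $n$-topos $\E$ is \emph{continuous} if $\colim\colon\Ind(\E)\to\E$ has a left adjoint. We will use the following known result.

\begin{theorem}[\cite{Hyland,JJ,AL,SAG}]\label{known}
An $n$-topos is exponentiable among $n$-toposes if and only if it is continuous. Compactly generated $n$-toposes and their retracts are exponentiable.
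\end{theorem}

Suppose $\A$ is compactly generated, and $u$ is an arrow of $\A$. A \emph{test} of $u$ is a morphism $e\to u$ in the arrow category of $\A$, where $e$ is compact. It is \emph{trivial} if this square has a diagonal filler. Any test which factors through a trivial one is trivial.

\begin{lemma}\label{tests}
Suppose $u$ is an arrow of a compactly generated category.
\begin{enumerate}
\item[(a)] If every test of $u$ is trivial, then $u$ is invertible.
\item[(b)] If $u$ is invertible and is a filtered colimit of arrows $u_\rho$, then every test of $u_\rho$ becomes trivial in some later $u_{\rho'}$.
\item[(c)] If $u$ is $\omega_1$-compact, then there are countably many tests of $u$ such that every test factors through one of them.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), the arrow $u$ has the right lifting property for $K\otimes\partial\Delta^m\to K\otimes\Delta^m$, for all compact $K$ and all $m$. Hence each $\Hom(K,u)$ is invertible. For (b), a test with domain $e\colon e_0\to e_1$ is trivial exactly when it extends along $e\to\id_{e_1}$, and both $e$ and $\id_{e_1}$ are compact. For (c), write $u$ as a directed colimit of compact arrows. The countable directed subsets of the index set form an $\omega_1$-directed family, and so $u$ is a retract of the colimit over one of them. The members of this subset give the required tests.
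\end{proof}

A \emph{finite profunctor} between finite posets $C$ and $C'$ is a cocontinuous functor $F\colon\widehat C\to\widehat{C'}$ which preserves compact objects, or equivalently a functor $C'^{\op}\times C\to\V$ with compact values. A \emph{tower} is a sequence of finite posets $C_k$ and finite profunctors $F_k\colon\widehat{C_k}\to\widehat{C_{k+1}}$. For $k\le l$, let $F_{kl}=F_{l-1}\cdots F_k$, and let $G_{kl}$ be its right adjoint. Each $G_{kl}$ preserves filtered colimits.

Given a tower, let $\LL$ be the category of sequences $W$ consisting of objects $W_k\in\widehat{C_k}$ and morphisms $F_kW_k\to W_{k+1}$. Limits and colimits in $\LL$ are computed levelwise. For $\sigma\in C_k$, the functor $W\mapsto W_k(\sigma)$ is represented by
\[
(k,\sigma)=(\emptyset,\dots,\emptyset,\sigma,F_k\sigma,F_{k+1}F_k\sigma,\dots).
\]
These functors are cocontinuous and jointly conservative, and so $\LL\simeq\widehat\Gamma$, where $\Gamma$ is the full subcategory on the objects $(k,\sigma)$. We have $\Hom((l,\tau),(k,\sigma))=(F_{kl}\sigma)(\tau)$ for $k\le l$, and there are no morphisms for $k>l$. Thus there is a functor $\Gamma\to\omega^{\op}$ with fibers $C_k$, and the isomorphisms $F_{lm}F_{kl}\cong F_{km}$ say that it satisfies the Giraud--Conduch\'e condition in its pseudo-functor form. For $n=0$, this is the condition for exponentiability among posets \cite{double}.

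The topos $\Fun(\omega,\V)$ of presheaves on $\omega^{\op}$ has a point at infinity, whose inverse image is the colimit functor. As a subtopos, this point is the intersection of the opens $\{l\mid l\ge k\}$. Its pullback $\Z$ along $\widehat\Gamma\to\Fun(\omega,\V)$ will be called the \emph{fiber at infinity} of the tower.

\begin{proposition}\label{fiber}
The fiber at infinity $\Z$ is compactly generated, and its left exact reflector $a\colon\LL\to\Z$ is given by
\[
(aW)_k=\colim_{l\ge k}G_{kl}W_l.
\]
If a cocontinuous functor on $\LL$ inverts every morphism that is invertible at all sufficiently large levels, then it inverts the units $W\to aW$.
\end{proposition}

\begin{proof}
The open subtopos of $\LL$ over $\{m\mid m\ge l\}$ consists of the sequences indexed by $m\ge l$. Its reflector $a_l$ leaves these levels unchanged and replaces $W_k$ by $G_{kl}W_l$, for $k<l$. So the intersection $\Z$ consists of those $W$ for which all $W_k\to G_{kl}W_l$ are invertible. Since each $G_{kl}$ preserves filtered colimits, $\colim_l a_lW$ lies in $\Z$, and it is therefore the reflection of $W$. This gives the formula and the last assertion. For the same reason, $\Z$ is closed under filtered colimits in $\widehat\Gamma$, and so it is compactly generated.
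\end{proof}

When $n=0$, draw an edge from $\sigma\in C_k$ to $\tau\in C_{k+1}$ if $\tau\in F_k\sigma$. Then the opens of $\Z$ are the sets $W$ of vertices such that a vertex lies in $W$ exactly when all of its children do. After the vertices lying on no infinite path are discarded, this is Bratteli's description of the ideals of the AF algebra with this diagram \cite{Bratteli}. We call $\Z$ the \emph{space of the Bratteli diagram}. Since its frame is algebraic, we may regard it as a sober space, and it has a countable base of compact open sets.

\section{Exponentiability of Countably Presented Toposes}

The $\omega_1$-compact objects of $\V$ will be called \emph{countable}. For $n=\infty$, these are the homotopy types with countably many components and countable homotopy groups. They are closed under finite limits. A category $D$ is countable if it has countably many objects and countable hom objects. The $\omega_1$-compact objects of $\widehat D$ are then the presheaves with countable values.

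An $n$-topos $\E$ is \emph{countably presented} if there is a left exact localization $L\colon\widehat D\to\E$, where $D$ is countable and $\E$ consists of the objects local for a countable set $S$ of morphisms between countable presheaves. For example, the sheaves on a countable site whose topology is generated by countably many sieves form a countably presented $n$-topos.

Until the statement of Theorem~\ref{main}, we fix such a presentation and suppose that $\E$ is continuous.

\begin{lemma}\label{ind}
The $\omega_1$-compact objects of $\E$ include the objects $Ld$, for $d\in D$, and are closed under finite limits. Moreover, there are a compactly generated category $\A$ and cocontinuous functors $\ell\colon\E\to\A$ and $c\colon\A\to\E$, both preserving $\omega_1$-compact objects, such that $c\ell\cong\id$.
\end{lemma}

\begin{proof}
The local objects are closed under $\omega_1$-filtered colimits in $\widehat D$. Hence $L$ preserves $\omega_1$-compact objects, and $\E$ is locally $\omega_1$-presentable. A cospan in $\E$ is an $\omega_1$-filtered colimit of cospans of countable presheaves. If its vertices are $\omega_1$-compact in $\E$, it is therefore a retract of the image under $L$ of one of these. Since $L$ is left exact, its limit is $\omega_1$-compact, and so is $L1$.

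Let $\A$ be the Ind-completion of the category of $\omega_1$-compact objects of $\E$, and let $c$ be the colimit functor. Then $c$ is cocontinuous and preserves $\omega_1$-compact objects. The inclusion $\iota\colon\A\to\Ind(\E)$ has a right adjoint $\iota^*$ which preserves filtered colimits. The counit $\iota\iota^*X\to X$ is inverted by $\colim$ when $X$ is representable, and hence for all $X$. If $\ell$ is the left adjoint of $\colim$, it follows that the counit at $\ell x$ has a section, and so $\ell x$ lies in $\A$. Thus $\ell\dashv c$. Since $c$ preserves filtered colimits, $\ell$ preserves $\omega_1$-compact objects. Since $\colim$ has a fully faithful right adjoint, $c\ell\cong\id$.
\end{proof}

Put $M=\ell L\colon\widehat D\to\A$, so that $cM\cong L$. We will construct a tower whose elements carry two labels, an outer one in $D$ and an inner one in $\A$. The outer labels will give the retraction, and the inner labels the section.

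A \emph{stage} $X=(C,Q,I,i)$ consists of a poset $C$, functors $Q\colon C\to D$ and $I\colon C\to\A$, and a morphism $i\colon I_!\to MQ_!$. It is \emph{finite} if $C$ is finite and $I$ has compact values. A \emph{refinement} from $X$ to $X'=(C',Q',I',i')$ consists of a cocontinuous functor $F\colon\widehat C\to\widehat{C'}$, morphisms $\varphi\colon Q'_!F\to Q_!$ and $\psi\colon I_!\to I'_!F$, and an identification of the composite
\begin{equation}\label{sandwich}
I_!\xrightarrow{\ \psi\ }I'_!F\xrightarrow{\ i'F\ }MQ'_!F\xrightarrow{\ M\varphi\ }MQ_!
\end{equation}
with $i$. It is \emph{finite} if $X$ and $X'$ are finite and $F$ is a finite profunctor.

From now on, a \emph{finite diagram} means a cospan or the empty diagram. Each stage determines three families of arrows, namely $Q^*v$ for $v\in S$, and
\[
\varepsilon(B)\colon cI_!Q^*B\to LQ_!Q^*B\to LB,
\qquad
\delta(w)\colon cI_!(\lim w)\to\lim cI_!w,
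\]
for $B\in\widehat D$ and finite diagrams $w$ in $\widehat C$. Here $\varepsilon(B)$ is $ci$ followed by the counit, and $\delta(w)$ is the usual comparison. A refinement induces morphisms of arrows
\begin{equation}\label{transport}
FQ^*v\to Q'^*v,\qquad \varepsilon(B)\to\varepsilon'(B),\qquad \delta(w)\to\delta'(Fw).
\end{equation}
The first is the mate $FQ^*\to Q'^*$ of $\varphi$. The second is given by $\psi$ and this mate on domains, and by the identity on $LB$. It commutes by \eqref{sandwich}. The third is given by $\psi$ and the comparison $F(\lim w)\to\lim Fw$.

A \emph{task} at a finite stage is a test of one of the arrows $Q^*v$, $\ell\varepsilon(B)$, $\ell\delta(w)$. A finite refinement carries tasks to tasks by means of \eqref{transport}. A test $e\to Q^*v$ is carried to $Fe\to Q'^*v$, and the other two kinds are carried forward by composition.

\begin{lemma}\label{step}
Every task at a finite stage is carried to a trivial one by some finite refinement.
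\end{lemma}

\begin{proof}
Let the stage be $X=(C,Q,I,i)$. We first choose $H\colon C\to\widehat D$ and $\theta\colon H\to Q$ with $L\theta$ invertible. For a task of the second or third kind, take $H=Q$. Suppose the task is $e\to Q^*v$, where $e\colon e_0\to e_1$ and $v\colon B_0\to B_1$. For $B\in\widehat D$, write $B^{e_j}\colon C\to\widehat D$ for the functor sending $\sigma$ to the cotensor $B^{e_j(\sigma)}$. Then morphisms $H\to B^{e_j}$ correspond to morphisms $H_!e_j\to B$. So the task is a morphism from $Q$ to the codomain of
\[
B_0^{e_1}\longrightarrow B_0^{e_0}\times_{B_1^{e_0}}B_1^{e_1},
\]
and we let $\theta$ be the pullback of the displayed arrow. The objects $e_j(\sigma)$ are compact, so the left exact functor $L$ preserves these cotensors. Since $Lv$ is invertible, so is $L\theta$. By construction,
\begin{equation}\label{filler}
\text{the square $H_!e\to Q_!e\to v$ has a diagonal filler.}
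\end{equation}

Next, we construct a refinement which is not finite. Choose a poset $J$ and a functor $q\colon J\to D$ such that $q^*$ is fully faithful, that is, $q_!q^*\cong\id$. For $n=0$, take $J=D$. Otherwise, use the fact that every small $\infty$-category is a localization of a poset \cite[Tag 02MD]{Kerodon}. Put
\[
X_\infty=(J,q,Mq,\id),\qquad F_\infty=q^*H_!,\qquad \varphi_\infty\colon q_!q^*H_!\cong H_!\xrightarrow{\theta_!}Q_!.
\]
Since $M\varphi_\infty$ is invertible, $\psi_\infty=(M\varphi_\infty)^{-1}i$ completes these data to a refinement. The arrow $\varepsilon_\infty(B)$ is the image under $L$ of the counit $q_!q^*B\to B$. Since $q^*$ preserves limits, $\delta_\infty(F_\infty w)$ is the comparison $L(\lim H_!w)\to\lim LH_!w$. Both of these are invertible.

Now write $(Mq,F_\infty)$ as a filtered colimit of compact objects $(I_\rho,F_\rho)$ in
\[
\Fun(J,\A)\times\Fun(C,\widehat J).
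\]
The structure maps of this colimit give stages $X_\rho=(J,q,I_\rho,i_\rho)$ and morphisms $\varphi_\rho\colon q_!F_\rho\to Q_!$ factoring through $H_!$. The colimit of the functors $I_{\rho!}F_\rho$ is $Mq_!F_\infty$, and $I$ is compact in $\Fun(C,\A)$. Therefore $\psi_\infty$ factors through some $I_{\rho_0!}F_{\rho_0}$. On restricting to the indices under $\rho_0$, we obtain a filtered system of refinements $X\to X_\rho$.

Filtered colimits commute with finite limits in $\widehat J$ and in $\E$, so the invertible arrows $\ell\varepsilon_\infty(B)$ and $\ell\delta_\infty(F_\infty w)$ are the colimits of the arrows $\ell\varepsilon_\rho(B)$ and $\ell\delta_\rho(F_\rho w)$. By Lemma~\ref{tests}(b), a task of the second or third kind becomes trivial at some $\rho$. Fix this $\rho$, or any $\rho$ for a task of the first kind.

It remains to replace $J$ by a finite poset. The category $\Fun(J,\A)$ is generated by the left Kan extensions of compact objects from single elements of $J$. Hence each of its compact objects has compact values and is left Kan extended from a finite subposet. Similarly, each $(F_\rho\sigma)(\tau)$ is compact. Choose a finite subposet $j\colon C'\to J$ from which $I_\rho$ is left Kan extended, and put
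\[
Q'=qj,\qquad I'=I_\rho j,\qquad F=j^*F_\rho.
\]
Then $I_{\rho!}\cong I'_!j^*$. Let $i'$ be the restriction of $i_\rho$, let $\psi=\psi_\rho$, and let $\varphi$ be the composite $q_!j_!j^*F_\rho\to q_!F_\rho\to Q_!$. This is a finite refinement. Since $j^*$ preserves limits, we have $\varepsilon'(B)\cong\varepsilon_\rho(B)$ and $\delta'(Fw)\cong\delta_\rho(F_\rho w)$, compatibly with \eqref{transport}. This settles tasks of the second and third kinds. For the first kind, $\varphi$ factors through $H_!$, so that $Q'_!Fe\to v$ has a filler by \eqref{filler}. By adjunction, $Fe\to Q'^*v$ is trivial.
\end{proof}

\begin{theorem}\label{main}
For $n\in\{0,1,\infty\}$ and a countably presented $n$-topos $\E$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\E$ is exponentiable.
\item[(b)] $\E$ is a retract of the fiber at infinity of a tower of finite profunctors.
\item[(c)] $\E$ is a retract of a compactly generated $n$-topos.
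\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{fiber} and Theorem~\ref{known} give (b)$\Rightarrow$(c)$\Rightarrow$(a). Suppose (a) holds, so that $\E$ is continuous.

At a finite stage, consider the arrows $Q^*v$ for $v\in S$, the arrows $\ell\varepsilon(d)$ for $d\in D$, and the arrows $\ell\delta(w)$ for finite diagrams $w$ of compact objects. There are countably many of them, up to isomorphism. The presheaves occurring in $Q^*v$, $Q^*d$, and $\lim w$ are countable, and $cI_!$ preserves $\omega_1$-compact objects. So all these arrows are $\omega_1$-compact, by Lemma~\ref{ind}. By Lemma~\ref{tests}(c), there is a countable list of tasks through which all their tests factor.

Fix a surjection $l\mapsto(k(l),m(l))$ from $\omega$ to $\omega\times\omega$ with $k(l)\le l$. Starting from the stage with $C_0=\emptyset$, use Lemma~\ref{step} to construct finite refinements $X_0\to X_1\to\cdots$, where $X_l\to X_{l+1}$ makes trivial the image at $X_l$ of the $m(l)$-th task on the list for $X_{k(l)}$. Then:
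\begin{quote}
$(*)$ For $v\in S$, $d\in D$, and $w$ a finite diagram of compact objects of $\widehat{C_k}$, every test of $Q_k^*v$, $\ell\varepsilon_k(d)$, or $\ell\delta_k(w)$ becomes trivial at a later stage.
\end{quote}
The posets $C_k$ and profunctors $F_k$ form a tower. With $\LL$, $\Z$, and $a$ as in Section~2, define
\[
\tilde r\colon\widehat D\to\LL,\quad \tilde rB=(Q_k^*B)_k,
\qquad\qquad
\tilde s\colon\LL\to\E,\quad \tilde sW=\colim_k cI_{k!}W_k.
\]
The structure maps of $\tilde rB$ are the mates of the $\varphi_k$, and the colimit is taken along $I_{k!}W_k\to I_{k+1\,!}F_kW_k\to I_{k+1\,!}W_{k+1}$. Both functors are cocontinuous, and $\tilde r$ is left exact.

First, $a\tilde r$ inverts every $v\in S$. Indeed, a test of $(a\tilde rv)_k=\colim_lG_{kl}Q_l^*v$ factors through some $G_{kl}Q_l^*v$, and so it comes from a test $F_{kl}e\to Q_l^*v$. By $(*)$, the resulting test $F_{km}e\to Q_m^*v$ is trivial for some $m\ge l$. Hence $e\to G_{km}Q_m^*v$ is trivial, and Lemma~\ref{tests}(a) applies. It follows that $a\tilde r\cong r^*L$ for a cocontinuous functor $r^*\colon\E\to\Z$. This functor is left exact, since it is the restriction of $a\tilde r$ to $\E\subseteq\widehat D$.

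Second, $\tilde s$ is left exact. For a finite diagram $W$ in $\LL$, the comparison $\delta\colon\tilde s(\lim W)\to\lim\tilde sW$ is the colimit of the arrows $\delta_k(W_k)$. So a test of $\ell\delta$ factors through some $\ell\delta_k(W_k)$. Now $W_k$ is a filtered colimit of finite diagrams $w$ of compact objects, and $\ell\delta_k$ preserves filtered colimits, so the test factors through some $\ell\delta_k(w)$. By $(*)$, it becomes trivial in some $\ell\delta_l(F_{kl}w)$. The original test factors through this one by way of $F_{kl}w\to W_l$, and so it is trivial. Thus $\ell\delta$ is invertible, and so is $\delta\cong c\ell\delta$. By Proposition~\ref{fiber}, $\tilde s\cong s^*a$ for a left exact cocontinuous functor $s^*\colon\Z\to\E$.

Finally, the arrows $\varepsilon_k(B)$ have as colimit a natural transformation $\varepsilon\colon\tilde s\tilde r\to L$. For $d\in D$, every test of $\ell\varepsilon(d)$ factors through some $\ell\varepsilon_k(d)$, and so it is trivial by $(*)$. Hence $\varepsilon(d)$ is invertible. Since $\tilde s\tilde r$ and $L$ are cocontinuous, $\varepsilon$ is invertible. Therefore
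\[
s^*r^*L\cong s^*a\tilde r\cong\tilde s\tilde r\cong L,
\]
and so $s^*r^*\cong\id$, which proves (b).
\end{proof}

Taking $n=0$, we get:

\begin{corollary}\label{spaces}
For a second countable sober space $Y$, the following are equivalent.
\begin{enumerate}
\item[(a)] $Y$ is exponentiable in $\mathrm{Top}$.
\item[(b)] $Y$ is a retract of the space of a Bratteli diagram.
\item[(c)] $Y$ is a retract of a space with a base of compact open sets.
\end{enumerate}
\end{corollary}

\begin{proof}
Condition (a) says that $\OO(Y)$ is continuous \cite{DK}, so (b)$\Rightarrow$(c)$\Rightarrow$(a). For (a)$\Rightarrow$(b), we need only show that $\OO(Y)$ is countably presented. Let $D$ be a countable base closed under finite unions and intersections, and let $S$ consist of the inclusions
\[
\emptyset\subseteq\dn0,\qquad \dn d\cup\dn d'\subseteq\dn(d\vee d'),\qquad \{d'\mid d'\ll d\}\subseteq\dn d.
\]
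The sets $\{d\mid d\le x\}$, for $x\in\OO(Y)$, are local. Conversely, if $A$ is local and $d\le\bigvee A$, then every $d'\ll d$ lies in $A$, and so $d\in A$. Thus the local down-sets form $\OO(Y)$.
\end{proof}

\section{Exponentiable Morphisms of Locales and Spaces}

Recall that locales over $B$ are equivalent to internal locales of $\mathrm{Sh}(B)$ \cite{JT}. Since Hyland's theorem \cite{Hyland} is constructive, $Y\to B$ is exponentiable in $\mathrm{Loc}$ exactly when the corresponding internal frame is continuous. In particular, exponentiable morphisms are stable under retracts over $B$, as well as under pullback.

Let $T$ be the set of finite Bratteli diagrams
\[
t=(C_0,R_0,C_1,\dots,R_{k-1},C_k),
\]
where $C_j=\{1,\dots,m_j\}$ for some $m_j\ge0$, with $C_0=\emptyset$, and $R_j\subseteq C_j\times C_{j+1}$. We call $\tau$ a \emph{child} of $\sigma$ if $(\sigma,\tau)\in R_j$, and a \emph{descendant} of $\sigma$ if there is a path, possibly of length zero, from $\sigma$ to $\tau$. Write $t'\le t$ if $t'$ extends $t$. Let $P$ be the set of pairs $(t,\sigma)$ with $\sigma$ in the last level of $t$, and write $(t',\tau)\le(t,\sigma)$ if $t'\le t$ and $\tau$ is a descendant of $\sigma$. The projection
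\[
u\colon P\to T
\]
is a map of countable posets with finite discrete fibers. The relations between these fibers form a pseudo-functor, and so $u$ is exponentiable in $\mathrm{Pos}$ \cite{double}.

Let $T^{\dn}$ denote the locale of down-sets of $T$. Its points, in any topos, are the filters of $T$. The induced morphism $u^{\dn}\colon P^{\dn}\to T^{\dn}$ sends a filter to the upward closure of its image.

\begin{lemma}\label{universal}
The morphism $u^{\dn}$ is exponentiable in $\mathrm{Loc}$.
\end{lemma}

\begin{proof}
Sheaves on $T^{\dn}$ are presheaves on $T$, and the internal frame of $u^{\dn}$ sends $t$ to the down-sets of $u^{-1}(\dn t)$. Let $K(t)$ be the power set of the last level of $t$, with restriction maps given by taking descendants. This is a presheaf of join-semilattices. An internal ideal of $K$ over $t$ is a family of ideals of the $K(t')$, for $t'\le t$, which is closed under restriction. These ideals are principal, so the family is the same thing as a down-set of $u^{-1}(\dn t)$. Thus the internal frame is the ideal lattice of $K$, and it is continuous.
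\end{proof}

\begin{theorem}\label{relative}
For a morphism of locales $Y\to B$, the following are equivalent.
\begin{enumerate}
\item[(a)] $Y\to B$ is exponentiable in $\mathrm{Loc}$.
\item[(b)] There are an open surjection $B'\to B$ and a morphism $B'\to T^{\dn}$ such that $B'\times_BY$ is a retract of $B'\times_{T^{\dn}}P^{\dn}$ over $B'$.
\end{enumerate}
\end{theorem}

\begin{proof}
We argue constructively inside $\mathrm{Sh}(B)$, so that $B=1$. Let $N$ be the frame of $Y$.

\smallskip\noindent
(b)$\Rightarrow$(a) By Lemma~\ref{universal}, $B'\times Y\to B'$ is exponentiable. That exponentiability descends is due to Townsend \cite[\S6]{Townsend}, and here is a direct argument. Let $\exists\colon\OO(B')\to\Omega$ be the left adjoint of the structure map, so that $\exists1=1$. The frame of $B'\times Y$ is $\OO(B')\otimes N$, and the corresponding frame in $\mathrm{Sh}(B')$ is continuous and generated under joins by $N$. So, for $x\in N$,
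\[
1\otimes x=\bigvee\{b\otimes x'\mid b\text{ forces }x'\ll x\}.
\]
Applying the join-preserving map $\exists\otimes N$, we find that $x$ is the join of those $x'$ for which $x'\ll x$ is forced by some $b$ with $\exists b=1$. Given such $x'$ and $b$, suppose $x\le\bigvee A$ with $A\subseteq N$ directed. Then $b$ is a join of opens $b'$, each satisfying $b'\otimes x'\le1\otimes z$ for some $z\in A$. One of them has $\exists b'=1$, and then $x'\le z$. Hence $x'\ll x$ in $N$, and $N$ is continuous.

\smallskip\noindent
(a)$\Rightarrow$(b) Suppose $N$ is continuous. A \emph{condition} is a diagram $t\in T$ whose vertices $\sigma$ are labelled by pairs $a_\sigma\ll b_\sigma$ in $N$, such that
\[
b_\tau\le b_\sigma\ \text{ for each child $\tau$ of $\sigma$},
\qquad
a_\sigma\le\bigvee\{a_\tau\mid\tau\text{ is a child of }\sigma\},
\]
for every $\sigma$ not in the last level. Conditions form an inhabited poset $\FF$, ordered by extension. Any condition can be extended by \emph{copying} the vertices of its last level, that is, by giving each of them one child with the same label.

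A down-set $A\subseteq\FF$ is \emph{dense below $p$} if every $p'\le p$ has an extension in $A$. The operation $A\mapsto\{p\mid A\text{ is dense below }p\}$ is a nucleus, and we let $B'$ be the resulting sublocale of $\FF^{\dn}$. Its points are the filters $G$ of $\FF$ which meet every down-set that is dense below an element of $G$. The structure map $\Omega\to\OO(B')$ sends $\phi$ to $\{p\mid\phi\}$. It is injective, and it has the left adjoint which sends $A$ to the truth value of ``$A$ is inhabited''. So $B'\to1$ is an open surjection.

Each of the following properties defines a down-set of conditions which is dense below $p$. Here $\sigma$ and $\sigma'$ are vertices in the last level of $p$, and only extensions of $p$ are considered.
\begin{enumerate}
\item[(D0)] Given $k$: there are at least $k$ levels.
\item[(D1)] Given $x'\ll x$: some vertex is labelled $(x',x)$.
\item[(D2)] Given $x\ll a_\sigma\wedge a_{\sigma'}$: $x$ is below the join of the $a_\tau$, for the common descendants $\tau$ of $\sigma$ and $\sigma'$.
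\item[(D3)] Given $A\subseteq N$ with $b_\sigma\le\bigvee A$: at some level after that of $\sigma$, every descendant $\tau$ of $\sigma$ has $b_\tau$ below an element of $A$.
\end{enumerate}
To see this, let $p'\le p$. For (D0), copy repeatedly. For (D1), copy and add a new vertex with no parents. For (D2), note that $a_\sigma\wedge a_{\sigma'}$ is below the join of the $a_\rho\wedge a_{\rho'}$, where $\rho$ and $\rho'$ range over the descendants of $\sigma$ and $\sigma'$ in the last level of $p'$. By continuity, $x\le x_1\vee\dots\vee x_m$ with $x_j\ll a_{\rho_j}\wedge a_{\rho'_j}$. Copy, and for each $j$ add a vertex labelled $(x_j,a_{\rho_j}\wedge a_{\rho'_j})$ with parents $\rho_j$ and $\rho'_j$. For (D3), let $\rho$ be a descendant of $\sigma$ in the last level of $p'$. Since $a_\rho\ll b_\rho\le\bigvee A$, we have $a_\rho\le x_1\vee\dots\vee x_m$ with $x_j\ll b_\rho\wedge z_j$ and $z_j\in A$. Give $\rho$ children labelled $(x_j,b_\rho\wedge z_j)$, and copy the vertices which are not descendants of $\sigma$.

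We now define morphisms by their effect on points, in arbitrary toposes over $\mathrm{Sh}(B)$. All the formulas used are geometric. By (D0), a point $G$ of $B'$ is an infinite labelled diagram, and forgetting the labels defines $B'\to T^{\dn}$. A point of $B'\times_{T^{\dn}}P^{\dn}$ is a pair $(G,\Phi)$, where $\Phi$ is a set of vertices of $G$ such that $\Phi$ is closed under ancestors, $\Phi$ meets arbitrarily large levels, and any two of its elements have a common descendant in $\Phi$. A point of $B'\times Y$ is a pair $(G,y)$, where $y$ is a completely prime filter of $N$. Put $s(G,y)=(G,\Phi_y)$ and $r(G,\Phi)=(G,y_\Phi)$, where
\begin{align*}
\Phi_y&=\{\sigma\mid a_\tau\in y\text{ for some descendant $\tau$ of $\sigma$}\},\\
y_\Phi&=\{x\in N\mid b_\sigma\le x\text{ for some }\sigma\in\Phi\}.
\end{align*}

The set $\Phi_y$ is closed under ancestors. It is inhabited by (D1), since $y$ contains some $x'\ll1$. If $a_\sigma\in y$, then $a_\tau\in y$ for some child $\tau$ of $\sigma$. So $\Phi_y$ meets arbitrarily large levels, and any two of its elements have descendants $\sigma,\sigma'$ on one level with $a_\sigma,a_{\sigma'}\in y$. Then $y$ contains some $x\ll a_\sigma\wedge a_{\sigma'}$, and (D2) gives a common descendant $\tau$ with $a_\tau\in y$. Thus $s$ is well defined.

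The set $y_\Phi$ is a filter, since the labels $b_\sigma$ decrease along paths. Suppose $\sigma\in\Phi$ and $b_\sigma\le\bigvee A$, and take a level as in (D3). Some descendant of $\sigma$ beyond this level lies in $\Phi$, and a path to it crosses this level at a vertex $\tau\in\Phi$. Then $b_\tau$ is below an element of $A$, and so $A$ meets $y_\Phi$. Thus $r$ is well defined.

If $b_\sigma\le x$ and $a_\tau\in y$ for a descendant $\tau$ of $\sigma$, then $x\in y$, since $a_\tau\le b_\tau\le b_\sigma$. Conversely, if $x\in y$, then $y$ contains some $x'\ll x$, and (D1) gives $\sigma\in\Phi_y$ with $b_\sigma=x$. Hence $y_{\Phi_y}=y$, that is, $rs=\id$.
\end{proof}

\begin{corollary}
The exponentiable morphisms form the smallest class of morphisms of locales which contains $u^{\dn}$, is stable under pullback and retracts, and descends along open surjections.
\end{corollary}

Theorem~\ref{relative} also characterizes the exponentiable maps of sober spaces, by the next proposition. Comparisons of this kind go back to \cite{overT}, and the second half of the proof adapts the argument given in \cite{double} over the Sierpi\'nski space $\mathbb S$.

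\begin{proposition}
A continuous map $f\colon Y\to B$ of sober spaces is exponentiable in $\mathrm{Top}$ if and only if it is exponentiable in $\mathrm{Loc}$.
\end{proposition}

\begin{proof}
By \cite{cart}, $f$ is exponentiable in $\mathrm{Top}$ exactly when $(B\times\mathbb S)^Y$ exists in $\mathrm{Top}/B$. Suppose this exponential $E$ exists. Its sections over an open $U\subseteq B$ form $\OO(f^{-1}U)$, so its sheaf of sections is the internal frame of $f$. Its fiber over $b$ is $\OO(Y_b)$ with the Scott topology. Thus $E$ is $T_0$, and it embeds over $B$ in $B\times\mathbb S^\Lambda$ for some set $\Lambda$. This embedding has a retraction over $B$, because $-\times_BY$ preserves embeddings and open sets extend along embeddings. Continuous maps between the fibers preserve directed joins, and internal directed joins of local sections are computed fiberwise. So the internal frame of $f$ is a Scott continuous retract of the power object $\Omega^\Lambda$, and it is continuous.

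Conversely, suppose $f$ is exponentiable in $\mathrm{Loc}$, and let $X$ be a space over $B$. The map from the discrete space on $X$ to $X$ is an epimorphism of locales, and the left adjoint $-\times_BY$ preserves it. Hence the localic pullback $X\times_BY$ is covered by its fibers over the points of $X$. These are locally compact, and so spatial \cite[VII.4]{SS}. By sobriety, the opens of the localic pullback are therefore separated by the points of the topological pullback, and so the two have the same frame. If $E$ is the exponential $(B\times\mathbb S)^Y$ in $\mathrm{Loc}/B$, we get
\[
\OO(X\times_BY)\cong\mathrm{Loc}/B\,(X,E)\cong\mathrm{Top}/B\,(X,\mathrm{pt}\,E),
\]
and $\mathrm{pt}\,E$ is the required exponential in $\mathrm{Top}/B$.
\end{proof}

\section{A Locally Compact Space Which Is Not a Retract}

We now show that countability cannot be dropped from Corollary~\ref{spaces}. Let $\lambda=(2^{2^{\aleph_0}})^+$. By the Erd\H os--Rado theorem \cite{ER}, every coloring of the triples from $\lambda$ by countably many colors has an infinite homogeneous set.

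Let $G$ be the compact Hausdorff space $[0,1]^{\lambda+1}$, let $G_1\subseteq G$ be the closed set of nondecreasing functions, and let $G_0=G\setminus G_1$. Let $E=(\lambda+1)\times(0,1]$, with the product of the order topology and the usual topology. For $W$ open in $E$, put
\[
h(W)=\bigcup_{(\xi,t)\in W}\{\mu\in G_1\mid\mu_\xi>t\}.
\]
Since $W$ is open, it follows that
\begin{equation}\label{closed}
(\xi,t)\in W\quad\Longrightarrow\quad\{\mu\in G_1\mid\mu_\xi\ge t\}\subseteq h(W).
\end{equation}
Let $X=G_0\sqcup E$, and take as its open sets the sets $(O\cap G_0)\cup W$, where $O$ is open in $G$, $W$ is open in $E$, and $h(W)\subseteq O$. This is a topology, since $h$ preserves unions. In the language of \cite{double}, $X$ is obtained by glueing two locally compact Hausdorff spaces along one vertical morphism.

\begin{lemma}\label{lc}
The space $X$ is sober and locally compact.
\end{lemma}

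\begin{proof}
The open subspace $G_0$ and its complement $E$ carry their original Hausdorff topologies. So $X$ is sober, and it is locally compact at the points of $G_0$.

Suppose $(\xi,t)$ lies in an open set $(O\cap G_0)\cup W$. Choose a compact neighborhood $K=I\times[t',t'']\subseteq W$ of $(\xi,t)$ in $E$, where $I$ is a clopen interval with maximum $\xi$ and $0<t'<t$. By \eqref{closed}, the compact set $A=\{\mu\in G_1\mid\mu_\xi\ge t'\}$ lies in $O$. Choose a closed neighborhood $O'\subseteq O$ of $A$ in $G$, and put $Z=\{\mu\in O'\mid\mu_\xi\ge t'\}$. The interior of $Z$ contains $\{\mu\in G_1\mid\mu_\xi>t'\}$, which contains $h(K^\circ)$. So $(Z\cap G_0)\cup K$ is a neighborhood of $(\xi,t)$ inside the given open set.

Given an open cover of this neighborhood, finitely many members cover $K$. One of them, say $(O_1\cap G_0)\cup W_1$, contains $(\xi,t')$. Then $Z\cap G_1=A\subseteq O_1$, by \eqref{closed}. So $Z\setminus O_1$ is a compact subset of $G_0$, and finitely many further members cover it.
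\end{proof}

\begin{theorem}\label{example}
The continuous frame $\OO(X)$ is not a retract of any algebraic frame. In particular, $X$ is not a retract of a space with a base of compact open sets.
\end{theorem}

\begin{proof}
Suppose $r^*\colon\OO(X)\to N$ and $s^*\colon N\to\OO(X)$ are frame homomorphisms with $s^*r^*=\id$, and $N$ is algebraic. Since $(\lambda+1)\times\{1\}$ is compact, it is contained in $s^*k$ for some compact $k\in N$. For $\alpha<\lambda$, consider the open sets
\[
V_\alpha=\{\mu\in G_0\mid\mu_\alpha>0\}\cup\bigl([0,\alpha]\times(0,1]\bigr),
\qquad
V^\alpha=G_0\cup\bigl((\alpha,\lambda]\times(0,1]\bigr).
\]
They cover $X$, so $k=k_\alpha\vee k^\alpha$ for some compact $k_\alpha\le r^*V_\alpha$ and $k^\alpha\le r^*V^\alpha$. Put $U_\alpha=s^*k_\alpha\subseteq V_\alpha$. The point $(\alpha,1)$ lies in $s^*k$ but not in $V^\alpha$, and so it lies in $U_\alpha$. By \eqref{closed}, there is an open $O_\alpha\subseteq G$ with
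\[
\{\mu\in G_1\mid\mu_\alpha=1\}\subseteq O_\alpha\quad\text{and}\quad O_\alpha\cap G_0\subseteq U_\alpha.
\]

For $\alpha<\beta$, we have $V_\alpha\cap V^\beta\subseteq G_0$, and so
\[
k_\alpha\le k_\beta\vee(k_\alpha\wedge k^\beta)\le k_\beta\vee r^*G_0.
\]
Now $G_0$ is the directed union of the open subsets of $G$ whose closures miss $G_1$. By compactness, $k_\alpha\le k_\beta\vee r^*O_{\alpha\beta}$ for one such set $O_{\alpha\beta}$, and hence $U_\alpha\subseteq U_\beta\cup O_{\alpha\beta}$. The closed set
\[
Z_{\alpha\beta}=\overline{O_{\alpha\beta}}\cup\bigl(\{\mu\in G\mid\mu_\alpha=1\}\setminus O_\alpha\bigr)
\]
misses $G_1$, and every $\mu\in G_0\setminus Z_{\alpha\beta}$ satisfies
\begin{equation}\label{chain}
\mu_\alpha=1\ \Longrightarrow\ \mu\in U_\alpha\ \Longrightarrow\ \mu\in U_\beta.
\end{equation}

For a finite set $F\subseteq\lambda+1$ and an integer $m\ge1$, call $\mu$ \emph{$(F,m)$-increasing} if $\mu_\gamma\le\mu_{\gamma'}+1/m$ whenever $\gamma<\gamma'$ in $F$. The sets of $(F,m)$-increasing functions form a filtered family of closed sets with intersection $G_1$. By compactness of $G$, we can choose $F(\alpha,\beta)$ and $m(\alpha,\beta)$ so that the corresponding closed set misses $Z_{\alpha\beta}$.

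Color each triple $\alpha<\beta<\gamma$ by
\[
\bigl(m(\alpha,\beta),\ |F(\beta,\gamma)\cap[0,\alpha)|,\ |F(\alpha,\beta)\cap[0,\gamma)|\bigr).
\]
Let $\alpha_0<\alpha_1<\cdots$ be a homogeneous sequence, with supremum $\alpha_\omega$, and put $F_i=F(\alpha_i,\alpha_{i+1})$. The first component shows that $m=m(\alpha_i,\alpha_{i+1})$ does not depend on $i$. The other two show that $|F_i\cap[0,\alpha_j)|$ is constant for $j<i$, and also constant for $j>i+1$. Hence $F_i$ can meet $[\alpha_j,\alpha_{j+1})$ only if $|i-j|\le1$. Define
\[
\mu_\gamma=
\begin{cases}
0&\text{if }\gamma<\alpha_0,\\
\max(0,\,1-j/(2m))&\text{if }\alpha_j\le\gamma<\alpha_{j+1},\\
1&\text{if }\gamma\ge\alpha_\omega.
\end{cases}
\]
Then $\mu$ is $(F_i,m)$-increasing for every $i$. Also $\mu\in G_0$, since $\mu_{\alpha_0}=1$ and $\mu_{\alpha_{2m}}=0$. By \eqref{chain} and induction, $\mu\in U_{\alpha_i}$ for all $i$. But $U_{\alpha_{2m}}\subseteq V_{\alpha_{2m}}$, which forces $\mu_{\alpha_{2m}}>0$, a contradiction.
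\end{proof}

The frame of a fiber of $u^{\dn}$ is the ideal lattice of a stalk of the semilattice $K$ in Lemma~\ref{universal}, and so it is algebraic. Thus Theorem~\ref{example} also shows that we cannot take $B'=B$ in Theorem~\ref{relative}, even when $B$ is a point. Note that Sections~4 and~5 concern only the case $n=0$. We have not proved a version of Theorem~\ref{relative} for general geometric morphisms, nor shown that countability is necessary in Theorem~\ref{main} for $n=1$ or $n=\infty$.

\end{document}
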